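\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\majt}{majt}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\xn}{\mathbf{x}}
\newcommand{\Ht}{\tilde{H}}
\newcommand{\jmaj}{J^{\maj}}
\newcommand{\lb}{\bar{\lambda}}

\title{A short proof of the descent basis theorem\\ for the Garsia-Procesi module}
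\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carlsson and Chou proved that shuffles of descent compositions index a
monomial basis of the Garsia-Procesi module. We give a short proof of
their theorem, including the statements about leading terms and Young
subgroups, and of the resulting Hall-Littlewood expansion. The main
difficulty is to count the shuffles, which has previously been done with
the compositional shuffle theorem or with Lascoux's catabolizability
formula. We count them directly, by an induction that uses only their
invariance under Knuth moves.
\end{abstract}

\section{Introduction}

Let $\xn=(x_1,\dots,x_n)$, and let $R_n$ be the coinvariant algebra, the
quotient of $\Q[\xn]$ by the elementary symmetric polynomials
$e_1,\dots,e_n$. One of its classical bases consists of the
Garsia-Stanton descent monomials \cite{GS},
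\[
g_\sigma(\xn)=\prod_{i:\,\sigma_i>\sigma_{i+1}}x_{\sigma_1}\cdots x_{\sigma_i},
\qquad \sigma\in S_n .
\]
We write $g_\sigma=\xn^{\majt(\sigma)}$, and let $\D_n$ be the set of
exponent vectors $\majt(\sigma)$, called descent compositions. The
relevant total order on monomials is the descent order: we put
$\xn^a<_{des}\xn^b$ if
\[
\sort(a)<_{lex}\sort(b),\qquad\text{or}\qquad
\sort(a)=\sort(b)\ \text{ and }\ a<_{lex}b,
\]
where $\sort$ arranges the entries in weakly decreasing order. The
$g_\sigma$ are the monomials that are not leading monomials of the ideal
$(e_1,\dots,e_n)$ in this order \cite{Allen}.

Each partition $\lambda$ of $n$ determines a quotient
$R_\lambda=\Q[\xn]/I_\lambda$ of $R_n$, the Garsia-Procesi module, which
is the cohomology ring of a Springer fiber \cite{DP,Tan,GP}. Carlsson and
Chou \cite{CC} found the descent monomials that form a basis of it. For
$\lambda=(\lambda_1,\dots,\lambda_l)$, let $\D_\lambda$ be the set of
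$a\in\mathbb{Z}_{\geq0}^n$ for which there is a set partition
$(A_1|\cdots|A_l)$ of $[n]=\{1,\dots,n\}$ such that each subword
$a|_{A_i}$ lies in $\D_{\lambda_i}$. Put
\[
\jmaj_\lambda=\{\sigma\in S_n:\majt(\sigma)\in\D_\lambda\}.
\]
Below, $\lambda'$ is the conjugate partition, $N_\mu$ is the
antisymmetrizer of the Young subgroup $S_\mu$, and $\Sh(\mu)$,
$\Sh'(\mu)$ are the sets of $\mu$-shuffles and reverse shuffles.

\begin{thma}[Carlsson-Chou]
Let $\lambda$ be a partition of $n$.
\begin{enumerate}
\item We have $\D_\lambda\subset\D_n$, and the monomials
$\{\xn^a:a\in\D_\lambda\}=\{g_\sigma:\sigma\in\jmaj_\lambda\}$ form a
basis of $R_{\lambda'}$.
\item The leading monomials of the nonzero elements of $I_{\lambda'}$ in
the descent order are exactly the $\xn^b$ with $b\notin\D_\lambda$.
\item For every composition $\mu$ of $n$, the elements $N_\mu g_\sigma$
with $\sigma\in\jmaj_\lambda\cap\Sh'(\mu)$ form a basis of
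$N_\mu R_{\lambda'}$.
\end{enumerate}
\end{thma}

Our proof has two steps. For linear independence we write down a
triangular family of linear functionals on $R_{\lambda'}$. For the
dimension count we show that a generating function of $\D_\lambda$ is the
complete symmetric function $h_{\lambda'}$. This follows from two
observations: $\D_\lambda$ is closed under Knuth moves, and a cyclic
rotation of words removes the first column of $\lambda$. We quote only
two results, both stated in Section~\ref{sec:prelim}: the basic
properties of the Robinson-Schensted correspondence, and the ungraded
character of $R_{\lambda'}$. Quoting the graded character as well, we
recover the second theorem of \cite{CC}.

\begin{thmb}[Carlsson-Chou]
The modified Hall-Littlewood polynomial satisfies
\[
\Ht_{\lambda'}=\sum_{\mu\vdash n}
\Big(\sum_{\sigma\in\jmaj_\lambda\cap\Sh(\mu)}t^{\maj(\sigma)}\Big)m_\mu,
\qquad
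\omega\Ht_{\lambda'}=\sum_{\mu\vdash n}
\Big(\sum_{\sigma\in\jmaj_\lambda\cap\Sh'(\mu)}t^{\maj(\sigma)}\Big)m_\mu .
\]
\end{thmb}

The statement in the introduction of \cite{CC} omits the conjugation and
the $\omega$. The case $\lambda=(2)$ shows that both are needed.

\subsection{Relationship with earlier proofs}

A word in $\D_\lambda$ usually arises from many set partitions, which is
why the size of $\D_\lambda$ is not apparent. Carlsson and Chou construct
an injection from a family of ribbon tableaux into $\D_\lambda$, and
count the tableaux using the compositional shuffle theorem \cite{CM}. The
closest later work, and the simplest alternative we know of, is due to
Hanada \cite{Han}. She identifies $\D_\lambda$ with the charge words of
the permutations satisfying a catabolizability condition, using Blasiak's
insertion algorithm \cite{Bla}. Their number is then given by Lascoux's
formula for $\Ht_{\lambda'}$ \cite{Las,SW}, and linear independence is
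taken from \cite{CC}. Chou and Hanada \cite{CH} extend the basis to
$\Delta$-Springer modules. The proof below uses none of these results,
nor the descent basis theorem for $R_n$.

Several ingredients have earlier sources. The containment of ideals in
Lemma~\ref{lem:kill} is also the starting point in \cite{CC}. Our
functionals amount to pairing with derivatives of the Garnir polynomials
of Bergeron and Garsia \cite{BG}, a test for nonvanishing in
$R_{\lambda'}$ that is also used in \cite{CGH}. Knuth invariance of
$\D_\lambda$ can be deduced from Hanada's theorem, and the rotation in
Lemma~\ref{lem:rotate} is a form of Lascoux's catabolism. Alternating a
rotation with Demazure operators, as our induction implicitly does, is a
method of Blasiak, Morse and Pun \cite{BMP}. Hanada also derives the
parabolic basis and the graded character from the ungraded character, and
we follow her in this. Our contribution is to verify Knuth invariance and
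the rotation rule directly on shuffles, and to show that these two facts
alone give the count.

\section{Preliminaries}\label{sec:prelim}

\subsection{Combinatorial notation}

A word is a finite sequence of nonnegative integers. We write $\ell(a)$
for its length, $|a|$ for the sum of its letters, and $a+1$ for the
result of adding $1$ to every letter. Partitions are padded with zeros
when necessary.

A composition $\mu$ of $n$ cuts $[n]$ into consecutive intervals of sizes
$\mu_1,\mu_2,\dots$. The group $S_\mu$ consists of the permutations that
preserve each interval, and $N_\mu=\sum_{\pi\in S_\mu}\sgn(\pi)\pi$. A
permutation lies in $\Sh(\mu)$ (resp.\ $\Sh'(\mu)$) if the elements of
each interval occur in increasing (resp.\ decreasing) order in its
one-line notation. We call a word \emph{$\mu$-decreasing} if it is weakly
decreasing on each interval, and \emph{$\mu$-increasing} if it is
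strictly increasing on each interval.

If $a=\majt(\sigma)$, then $a_{\sigma_i}$ is the number of descents
$j\geq i$ of $\sigma$. So $|a|=\maj(\sigma)$, and $\sigma$ lists the
positions of $a$ from the largest letter to the smallest, breaking ties
from left to right. In particular $\majt$ is injective, and $i+1$
precedes $i$ in $\sigma$ if and only if $a_i<a_{i+1}$. Hence
\begin{equation}\label{eq:dictionary}
\sigma\in\Sh(\mu)\iff a\text{ is $\mu$-decreasing},\qquad
\sigma\in\Sh'(\mu)\iff a\text{ is $\mu$-increasing}.
\end{equation}

\subsection{Symmetric functions and Knuth classes}

Symmetric functions are in the variables $z_1,z_2,\dots$, with the
notation of \cite{Sta}. For a finite set $W$ of words, define
\[
F_W=\sum z_1^{\ell(u_1)}z_2^{\ell(u_2)}\cdots,
\]
summed over all sequences of weakly decreasing, possibly empty, words
whose concatenation $u_1u_2\cdots$ lies in $W$. The coefficient of
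$z^\mu$ is the number of $\mu$-decreasing words in $W$.

We use the Knuth moves for the reversed order on the alphabet. They act
on three consecutive letters by
\begin{equation}\label{eq:knuth}
prq\leftrightarrow rpq\quad(p<q\leq r),\qquad\qquad
qpr\leftrightarrow qrp\quad(p\leq q<r).
\end{equation}
The Robinson-Schensted recording tableau maps each equivalence class
bijectively onto the standard tableaux of some shape $\rho$, and takes
$\{i:a_i<a_{i+1}\}$ to the descent set \cite{Knu},
\cite[Chapter~7]{Sta}. The class therefore contains $K_{\rho\mu}$ words
that are $\mu$-decreasing and $K_{\rho'\mu}$ words that are
$\mu$-increasing, where $K$ denotes the Kostka numbers. Summing over
classes gives the following standard fact.

\begin{prop}\label{prop:rsk}
If $W$ is closed under Knuth moves, then $F_W$ is symmetric, and the
coefficient of $z^\mu$ in $\omega F_W$ is the number of $\mu$-increasing
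words in $W$.
\end{prop}

\subsection{The Garsia-Procesi module}

For $S\subset[n]$, let $e_d(S)$ be the elementary symmetric polynomial in
the $x_i$ with $i\in S$. Tanisaki's generators \cite{Tan} can be written
as
\begin{equation}\label{eq:tanisaki}
I_{\lambda'}=\big(e_d(S)\ :\ 0\leq k\leq n,\ \ |S|=n-k,\ \
d>\lambda_1+\cdots+\lambda_k-k\big).
\end{equation}
For instance, $\lambda=(n)$ gives $I_{(1^n)}=(e_1,\dots,e_n)$, and taking
$k=0$ shows that this ideal is contained in every $I_{\lambda'}$.

\begin{thm}[\cite{DP,Tan,GP}]\label{thm:gp}
The Frobenius character of $R_{\lambda'}$ is $h_{\lambda'}$. Its graded
Frobenius character is $\Frob_t R_{\lambda'}=\Ht_{\lambda'}$.
\end{thm}

For any $S_n$-module $V$, Frobenius reciprocity shows that $\dim N_\mu V$
is the coefficient of $z^\mu$ in $\omega\Frob V$.

\section{Descent basis for the Garsia-Procesi module}

Throughout this section, $\lambda$ is a partition of $n$ with $l$ nonzero
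parts.

\subsection{Description of the basis by chains}

\begin{defn}
A \emph{step} $i\to j$ in a word $a$ is a pair of positions such that
\[
j>i\ \text{ and }\ a_j=a_i+1,\qquad\text{or}\qquad
j<i\ \text{ and }\ a_j=a_i .
\]
A \emph{chain} is a sequence of positions $i_1\to i_2\to\cdots\to i_r$
with $a_{i_1}=0$. A \emph{decomposition} of $a$ is a partition of its
positions into $l$ chains of sizes $\lambda_1,\dots,\lambda_l$.
\end{defn}

The equation $a=\majt(\sigma)$ says precisely that
$\sigma_n\to\cdots\to\sigma_1$ is a chain in $a$. Applying this to
subwords, we see that
\[
a\in\D_\lambda\iff a\text{ has a decomposition.}
\]
For instance, $1001$ lies in $\D_{(3,1)}$, with chains $2\to4\to1$ and
$3$. Note that a chain always starts at its rightmost zero.

\subsection{Proof of linear independence}

Let $A=(A_1|\cdots|A_l)$ be a set partition of $[n]$ with
$|A_i|=\lambda_i$. Let $S_A\subset S_n$ be the group preserving each
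block, and let $I_A$ be the ideal generated by all $e_d(A_i)$ with
$d\geq1$. Given a word $w$ that takes the values $0,1,\dots,\lambda_i-1$
on each $A_i$, define
\[
\epsilon_{A,w}(f)=\text{the coefficient of $\xn^w$ in }N_Af,\qquad
N_A=\sum_{\pi\in S_A}\sgn(\pi)\pi .
\]

\begin{lem}\label{lem:kill}
We have $I_{\lambda'}\subset I_A$, and $\epsilon_{A,w}$ vanishes on
$I_A$.
\end{lem}

\begin{proof}
Let $|S|=n-k$, and consider $\sum_d e_d(S)y^d=\prod_{j\in S}(1+yx_j)$.
Modulo $I_A$, each block contained in $S$ contributes a factor $1$. At
most $k$ blocks remain, and they contain all $k$ elements outside $S$. So
the remaining product has degree at most $\lambda_1+\cdots+\lambda_k-k$
in $y$, and the generators \eqref{eq:tanisaki} lie in $I_A$.

Next, $N_A$ kills any monomial with two equal exponents in one block, so
$N_Ag$ never has terms of degree less than $|w|$. Thus for $d\geq1$, the
polynomial $N_A(e_d(A_i)g)=e_d(A_i)N_Ag$ has no terms of degree $|w|$.
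\end{proof}

\begin{prop}\label{prop:indep}
For each $a\in\D_\lambda$ there is a linear functional $\phi_a$ on
$\Q[\xn]$ that vanishes on $I_{\lambda'}$, with $\phi_a(\xn^a)=1$ and
$\phi_a(\xn^b)=0$ whenever $\xn^b<_{des}\xn^a$.
\end{prop}

\begin{proof}
Choose a decomposition $A$ of $a$. Let $w_j$ be the number of steps from
the start of the chain containing $j$ to $j$, and let $c_j$ be the number
of those steps that go left. Then $w=a+c$. Define
\[
\phi_a(f)=\epsilon_{A,w}(\xn^cf).
\]
This vanishes on $I_{\lambda'}$ by Lemma~\ref{lem:kill}, and
$\phi_a(\xn^a)=1$.

Suppose that $\phi_a(\xn^b)\neq0$. Then $v=b+c$ is a rearrangement of $w$
within each chain. Fix an integer $M>n$. Along each chain, $M^{w_j}$
strictly increases and $M^{-c_j}$ weakly decreases, so the rearrangement
inequality gives
\[
\sum_jM^{b_j}=\sum_jM^{v_j}M^{-c_j}\ \geq\ \sum_jM^{w_j}M^{-c_j}=\sum_jM^{a_j}.
\]
If the inequality is strict, comparing digits in base $M$ shows that
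$\sort(b)>_{lex}\sort(a)$. If it is an equality, then $v$ only rearranges
$w$ within the segments of the chains on which $c$ is constant, and so
$b$ only rearranges $a$ within these segments. All steps in such a
segment go right, so $a$ increases from left to right on it. Hence
$\sort(b)=\sort(a)$ and $b\geq_{lex}a$. In both cases
$\xn^b\geq_{des}\xn^a$.
\end{proof}

\begin{example}
For the decomposition of $a=1001$ given above, we have $w=2001$ and
$c=1000$. Writing $[g]$ for the coefficient of a monomial $g$, we get
$\phi_a=[x_1x_4]-[x_1x_2]-[x_4^2]+[x_2^2]$.
\end{example}

\subsection{Proof of the dimension count}

\begin{lem}\label{lem:knuth}
The set $\D_\lambda$ is closed under
\begin{enumerate}
\item exchanging adjacent letters $a_i>a_{i+1}$;
\item the Knuth moves \eqref{eq:knuth}.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a decomposition of $a$. Exchange the letters in positions $i,i+1$,
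and also exchange $i$ and $i+1$ in the chains. Only the relative order of
these two letters has changed. We therefore get a decomposition of the
new word, unless some chain uses a step between $i$ and $i+1$. If
$a_i>a_{i+1}$ there is no such step, which proves the first part.

A Knuth move exchanges adjacent letters $p<r$, say in positions $i,i+1$.
It remains to treat the case in which $pr$ becomes $rp$, we have $r=p+1$,
and a chain uses $i\to i+1$. Then the move is $prr\mapsto rpr$ or
$ppr\mapsto prp$. In the first case the step $i+2\to i+1$ is unused,
since $i+1$ already has a predecessor. In the second case the step
$i\to i-1$ is unused, since $i$ already has a successor. Either way, we
may first exchange the two equal letters. This gives another
decomposition of $a$, which does not use $i\to i+1$, and now we may
exchange $p$ and $r$.
\end{proof}

Let $\lb=(\lambda_1-1,\dots,\lambda_l-1)$, so that
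$h_{\lambda'}=h_l\,h_{\lb'}$. Parts equal to zero correspond to empty
chains.

\begin{lem}\label{lem:rotate}
Let $u$ be a weakly decreasing word and $v$ any word. Then
\[
u\,0^l\,(v+1)\in\D_\lambda\iff v\,u\in\D_{\lb}.
\]
\end{lem}

\begin{proof}
Put $a=u\,0^l\,(v+1)$ and $b=vu$. Call the $l$ displayed zeros of $a$
marked, and identify the unmarked positions of $a$ with the positions of
$b$. The steps among these positions are the same in both words. This is
clear within $u$ and within $v$. For one position in each, passing from
$a$ to $b$ reverses their order and lowers the letter in $v$ by one,
which interchanges the two kinds of step. Moreover, a marked position has
a step to an unmarked position $j$ if and only if $b_j=0$. So $b$ lies in
$\D_{\lb}$ if and only if $a$ has a decomposition whose chains start at
the $l$ marked zeros.

Every $a\in\D_\lambda$ of the given form has such a decomposition.
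Indeed, the zeros of $a$ occupy an interval ending with the marked ones,
and each of the $l$ blocks $A_i$ contains a zero. Permuting the zeros
among the blocks does not change the subwords $a|_{A_i}$, so we can give
each block exactly one marked zero. It is the rightmost zero of the
block, and hence starts the chain.
\end{proof}

\begin{prop}\label{prop:count}
We have $F_{\D_\lambda}=h_{\lambda'}$.
\end{prop}

\begin{proof}
We use induction on $n$, the case of the empty partition being trivial.
It suffices to work in the variables $z_1,\dots,z_m$ for arbitrary $m$.
For $1\leq k\leq m$, let $G_k$ be the part of $F_{\D_\lambda}$ coming
from the factorizations $u_1\cdots u_m$ in which $u_{k+1},\dots,u_m$
contain no zeros, and let
\[
H_k=h_l(z_1,\dots,z_k)\,h_{\lb'}(z_1,\dots,z_m).
\]
We show that $G_k=H_k$ for all $k$. The proposition is the case $k=m$.

A word in $\D_\lambda$ has at least $l$ zeros. So the factorizations
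counted by $G_1$ have $u_1=u\,0^l$ and $u_j=v_j+1$ for $j\geq2$, where
$u$ and the $v_j$ are weakly decreasing. By Lemma~\ref{lem:rotate}, the
only condition on these words is $v_2\cdots v_m\,u\in\D_{\lb}$. The
induction hypothesis gives
\[
G_1=z_1^l\,F_{\D_{\lb}}(z_2,\dots,z_m,z_1)=H_1 .
\]

Now let $k<m$. We claim that
\begin{equation}\label{eq:sym}
G_{k+1}\quad\text{and}\quad(G_{k+1}-G_k)/z_{k+1}
\quad\text{are symmetric in $z_k,z_{k+1}$.}
\end{equation}
The difference $G_{k+1}-G_k$ counts those factorizations in $G_{k+1}$ for
which $u_{k+1}$ contains a zero. This means that $u_{k+1}$ is an
arbitrary weakly decreasing word followed by $0$. Fix all the factors
other than $u_k$ and $u_{k+1}$, and write $\alpha=u_1\cdots u_{k-1}$ and
$\beta=u_{k+2}\cdots u_m$. Up to a monomial in the other variables, the
contributions to the two expressions in \eqref{eq:sym} are
$F_W(z_k,z_{k+1})$ for
\[
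W=\{v:\alpha\,v\,\beta\in\D_\lambda\}\qquad\text{and}\qquad
W=\{v:\alpha\,v\,0\,\beta\in\D_\lambda\}
\]
respectively. Both sets are closed under Knuth moves by
Lemma~\ref{lem:knuth}, so Proposition~\ref{prop:rsk} proves the claim.

Property \eqref{eq:sym} also holds for $H$ in place of $G$, because
\[
h_l(z_1,\dots,z_{k+1})-h_l(z_1,\dots,z_k)=z_{k+1}\,h_{l-1}(z_1,\dots,z_{k+1}).
\]
So if $G_k=H_k$, then $E=G_{k+1}-H_{k+1}$ and $E/z_{k+1}$ are both
symmetric in $z_k,z_{k+1}$. This gives $E/z_{k+1}=E/z_k$, and therefore
$E=0$.
\end{proof}

\begin{example}
The Knuth classes in $\D_{(2,2)}$ are $\{0000\}$, $\{0001,0010,0100\}$
and $\{0011,0101\}$. For $m=2$, the factorizations counted by $G_1$ are
$0000|\emptyset$, $000|1$ and $00|11$, so that $G_1=z_1^2h_2(z_1,z_2)$.
Counting all factorizations gives $s_4+s_{3,1}+s_{2,2}=h_2^2$.
\end{example}

\begin{rem}
Property \eqref{eq:sym} says that $G_{k+1}$ is obtained from $G_k$ by the
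Demazure operator $f\mapsto\partial_k(z_kf)$, where $\partial_k$ is the
divided difference. This is the connection with \cite{BMP} mentioned in
the introduction.
\end{rem}

We can now prove both theorems.

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{prop:indep}, no $\xn^a$ with $a\in\D_\lambda$ is the
leading monomial of an element $f\in I_{\lambda'}$, since the leading
coefficient would be $\phi_a(f)=0$. In particular these monomials are
linearly independent in $R_{\lambda'}$. Their number is the coefficient
of $z_1\cdots z_n$ in $F_{\D_\lambda}=h_{\lambda'}$, which is
$\dim R_{\lambda'}$ by Theorem~\ref{thm:gp}. So they form a basis.

If $b\notin\D_\lambda$, subtracting from $\xn^b$ its expansion in this
basis gives a nonzero element of $I_{\lambda'}$. Its leading monomial is
not in the basis, so it is $\xn^b$. This proves part 2. Since
$I_{(1^n)}\subset I_{\lambda'}$, part 2 for $(n)$ and for $\lambda$ gives
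$\D_\lambda\subset\D_n$, which completes part 1.

For part 3, the elements $N_\mu\xn^a$ with $a\in\D_\lambda$ span
$N_\mu R_{\lambda'}$. Sorting $a$ into weakly increasing order on each
interval of $\mu$ keeps it in $\D_\lambda$, by the first part of
Lemma~\ref{lem:knuth}, and changes $N_\mu\xn^a$ at most by a sign. Also
$N_\mu\xn^a=0$ if some interval contains a repeated letter. So the
$\mu$-increasing words of $\D_\lambda$ already give a spanning set. By
Propositions~\ref{prop:rsk} and~\ref{prop:count}, their number is the
coefficient of $z^\mu$ in $\omega h_{\lambda'}$, which is
$\dim N_\mu R_{\lambda'}$. They therefore give a basis, and by
\eqref{eq:dictionary} it is the stated one.
\end{proof}

\begin{proof}[Proof of Theorem B]
Knuth moves preserve $|a|$, so Proposition~\ref{prop:rsk} applies to each
set $W_d=\{a\in\D_\lambda:|a|=d\}$. Put $C=\sum_dt^dF_{W_d}$. By
\eqref{eq:dictionary}, the right hand sides of the two identities are $C$
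and $\omega C$. By part 3 of Theorem A, the coefficient of $m_\mu$ in
$\omega C$ is the Hilbert series of $N_\mu R_{\lambda'}$, which is the
coefficient of $m_\mu$ in $\omega\Frob_tR_{\lambda'}$. Hence
$C=\Frob_tR_{\lambda'}=\Ht_{\lambda'}$.
\end{proof}

Finally, we recover the embedding of $R_{\lambda'}$ into a direct sum of
tensor products of coinvariant algebras obtained in \cite{CC}.

\begin{cor}
We have $I_{\lambda'}=\bigcap_AI_A$, where $A$ ranges over the set
partitions of $[n]$ with block sizes $\lambda_1,\dots,\lambda_l$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:kill} gives one inclusion, and shows that every $\phi_a$
vanishes on the intersection. The $\phi_a$ are triangular with respect to
the basis, so their common kernel is $I_{\lambda'}$.
\end{proof}

\end{document}
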